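\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\lip}[1]{\lVert#1\rVert_{\mathrm{Lip}}}
\newcommand{\pQV}[1]{\langle#1\rangle}

\title{Concentration Inequalities for Additive Functionals:\\ the Exact Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

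\begin{document}
\maketitle

\begin{abstract}
This work proves Bernstein's inequality, with the exact variance in the exponent, for Lipschitz additive functionals of Markov processes that contract exponentially in the $L^1$ transportation distance. The process may be time-inhomogeneous, non-reversible, degenerate and started from a single point, and the observable may be unbounded. Besides contraction we only assume Bernstein's condition for the transition kernels, which is also necessary. The result is a bound on all cumulants by a multiple of the variance. Its constant is dimension-free and of optimal order in each parameter, and it also gives Berry--Esseen bounds and matching lower bounds for the tails. Applications are given to Polyak--Ruppert averages and to SDEs contractive at infinity.
\end{abstract}

\section{Introduction}

We study the fluctuations of
\[
 S_T=\int_0^T f(t,X_t)\,dt,
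\]
and of the corresponding sums in discrete time, for a Markov process $X$ and an observable $f$ that is $1$-Lipschitz in space.

The main theorem of Pepin \cite[Theorem 3.1]{Pep} computes the bracket of the martingale $M^T_t=\E^{\F_t}S_T$ from the auxiliary martingales $Z^u_t=\E^{\F_t}f(u,X_u)$. Concentration is then deduced from an almost sure bound on $\pQV{M^T}_T$. Suppose for instance that the transition kernels satisfy
\begin{equation}\label{eq:contr}
 \lip{P_{s,t}g}\le\rho e^{-\kappa(t-s)}\lip g
\end{equation}
for all Lipschitz $g$, and that $X$ is a diffusion with unit noise and deterministic initial value. The outcome \cite[Section 4.2]{Pep} is
\begin{equation}\label{eq:pepin}
 \PP(S_T-\E S_T\ge R)\le\exp\left(-\frac{R^2}{2\rho^2T/\kappa^2}\right).
\end{equation}
The quantity $\rho^2T/\kappa^2$ is a worst case over trajectories and observables. It can exceed $\E\pQV{M^T}_T=\Var S_T$ by an arbitrary factor. Our purpose is to replace the almost sure bound on the bracket by its expectation.

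The main result is Theorem~\ref{thm:main}. In continuous time and for a deterministic initial value it reads as follows (Corollary~\ref{cor:cont}). Assume \eqref{eq:contr}, and assume that under each measure $P_{s,t}(x,\cdot)$ every centered $1$-Lipschitz function $\xi$ satisfies Bernstein's condition
\begin{equation}\label{eq:classical}
 \E|\xi|^j\le\frac{j!}{2}\,\ell^{j-2}\,\E\xi^2,\qquad j\ge3.
\end{equation}
Then, with $b=\rho\ell/\kappa$ and an absolute constant $C$, the cumulants of $S_T$ satisfy
\begin{equation}\label{eq:introcum}
 |c_j(S_T)|\le j!\,(Cb)^{j-2}\Var S_T,\qquad j\ge3,
\end{equation}
and for all $R,T>0$
\begin{equation}\label{eq:introtail}
 \PP(S_T-\E S_T\ge R)\le\exp\left(-\frac{R^2}{2(\Var S_T+CbR)}\right).
\end{equation}
Nothing is assumed about the growth of $\Var S_T$. When $\Var S_T$ is large compared with $b^2$, the bound \eqref{eq:introcum} also shows that the exponent in \eqref{eq:introtail} is asymptotically exact for $\sqrt{\Var S_T}\ll R\ll\Var S_T/b$, for every process and every observable (Corollary~\ref{cor:tail}).

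Section~\ref{sec:bern} shows that \eqref{eq:classical} follows from the bounds on $\pQV{Z^u}$ and $\Delta Z^u$ used in \cite[Proposition 3.2]{Pep}, if they hold with deterministic constants for all $1$-Lipschitz observables.

Section~\ref{sec:main} proves the theorem. We bound the real Laplace transform in terms of the variance, show that the complex Laplace transform has no zeros in a disc independent of $T$, and combine the two facts. If the kernels only have exponential concentration, the result persists with a logarithmic loss in $b$ (Corollary~\ref{cor:log}). Subsection~\ref{sec:opt} shows that \eqref{eq:classical} is necessary, that the order of $b$ and the logarithmic loss are optimal, and that hypotheses on a single observable do not suffice.

Section~\ref{sec:appl} treats Polyak--Ruppert averages with steps $k^{-p}$ for all $p<1$, where \cite{Pep} needs $p<1/2$, and SDEs with possibly degenerate noise and initial laws satisfying a $T_1$ inequality.

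The constant $C$ produced by the proof is very large, and we have not tried to optimize it. For very large $R$ the Gaussian bound \eqref{eq:pepin} remains better than \eqref{eq:introtail}. The quadratic observables of \cite[Sections 4.4 and 4.5]{Pep} are not covered.

\emph{About the literature.} Under transportation contractivity, the inequalities of \cite{DGW,Jou,JO,Pep} involve an upper bound for the variance built from Lipschitz norms. Bernstein's inequality with the asymptotic variance is known for reversible processes, by Lezaud \cite{Lez} for bounded observables and by Gao, Guillin and Wu \cite{GGW} for unbounded ones, including Lipschitz functions. These results need an initial law with a square integrable density with respect to the invariant measure. The recent non-reversible inequalities of Huang and Li \cite{HL} and Zhu \cite{Zhu} also need such a density condition, and their variance term is expressed through norms of $f$. Lema\'nczyk \cite{Lem} obtains the asymptotic variance up to constants for bounded functions of geometrically ergodic chains.

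The closest result is that of Durmus, Moulines, Naumov and Samsonov \cite{DMNS}. They treat homogeneous chains under a drift condition and a local contraction, which is a weaker form of mixing than \eqref{eq:contr}, and obtain the exact stationary variance. In place of $CbR$ they have $J^{1/(\gamma+3)}R^{2-1/(\gamma+3)}$, where $\gamma\ge0$ measures the growth of $f$ and $J$ grows linearly with the ratio of the number of steps to the variance. For normal approximation, Kloeckner \cite{Klo} treats bounded Lipschitz observables of homogeneous contracting chains. Dolgopyat and Hafouta \cite{DH} prove a Berry--Esseen bound without growth assumptions on the variance for bounded functionals of uniformly elliptic inhomogeneous chains. Jirak \cite{Jir} proves Cram\'er expansions for stationary sequences under much weaker dependence conditions, in smaller zones and with constants depending on the process. We are not aware of an earlier proof of \eqref{eq:introcum} or \eqref{eq:introtail} in the present setting.

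Several tools are borrowed. The martingale decomposition is that of \cite{Pep}. Lemma~\ref{lem:mart} uses a classical argument for BMO martingales \cite{Gar}, and Lemma~\ref{lem:khas} is an analogue of Khasminskii's lemma \cite{Kha}. Complex transfer operators go back to Nagaev \cite{Nag}, and weighted H\"older norms for contracting kernels appear in \cite{HMS,DMNS}. For the passage from zero-free regions to cumulants see \cite{MS,DJS}.

\emph{Notation.} Metric spaces are complete and separable. We write $\lip g$ for the Lipschitz seminorm, $\|\xi\|_p$ for the $L^p$ norm, $c_j(\xi)$ for the $j$-th cumulant and $\E^{\F}$ for conditional expectation. The letters $C,c$ denote positive absolute constants that may change from line to line.

\section{Bernstein's Condition}\label{sec:bern}

\subsection{Random Variables and Measures}

Let $\ell>0$ and $\eta\ge0$. A centered random variable $\xi$ is \emph{of class} $\B(\ell,\eta)$ if
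\begin{equation}\label{eq:B}
 \E|\xi|^j\le\frac{j!}2\,\ell^{j-2}\min\{\ell^2,\ \E\xi^2+\eta\ell^2\},\qquad j\ge2.
\end{equation}
We write $\B(\ell)=\B(\ell,0)$. Condition \eqref{eq:classical} gives $(\E\xi^2)^{3/2}\le\E|\xi|^3\le3\ell\,\E\xi^2$, so it implies $\B(3\ell)$. At the other extreme, $\B(\ell,1)$ just expresses exponential integrability at scale $\ell$. The classes increase with $\ell$ and $\eta$, and a centered variable bounded by $\ell$ is of class $\B(\ell)$.

A probability measure $\nu$ on a metric space is of class $\B(\ell,\eta)$ if it has a finite first moment and $g-\nu(g)$ is of class $\B(\ell,\eta)$ under $\nu$ for every $1$-Lipschitz $g$. If $\lip g\le a$, then $g-\nu(g)$ is of class $\B(a\ell,\eta)$.

\begin{lemma}\label{lem:basic}
If $\xi$ is of class $\B(\ell,\eta)$, then $\|\xi\|_p\le p\ell$ for all integers $p\ge1$, and
\begin{align}
 \E e^{\lambda\xi}&\le1+\lambda^2\min\{\ell^2,\ \E\xi^2+\eta\ell^2\},\qquad|\lambda|\le\frac1{2\ell},\label{eq:mgf}\\
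 \E\xi^2&\le3\ell\,\E|\xi|+\eta\ell^2.\label{eq:L1}
\end{align}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:B} and the exponential series. For the last, take expectations in $\xi^2\le\frac{3\ell}2|\xi|+\frac1{6\ell}|\xi|^3$ and use \eqref{eq:B} with $j=3$.
\end{proof}

\subsection{Martingales}

\begin{lemma}\label{lem:mart}
Let $M$ be a martingale with $M_0=0$ satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] Time is $\{0,\dots,n\}$. Conditionally on $\F_{k-1}$, the increment $M_k-M_{k-1}$ is of class $\B(\ell,\eta_k)$, where the $\eta_k$ are deterministic and $\eta=\sum_k\eta_k\le1$. Moreover $\E^{\F_k}(M_n-M_k)^2\le\ell^2$ for all $k$.
\item[(ii)] Time is $[0,T]$, $M$ is c\`adl\`ag, $|\Delta M|\le\ell$ and $\pQV M_T\le\ell^2$. In this case put $\eta=0$.
\end{enumerate}
Then the terminal value of $M$ is of class $\B(32\ell,\eta)$.
\end{lemma}

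\begin{proof}
Take $\ell=1$. Let $U=\cosh(M/4)-1=2\sinh^2(M/8)$, and let $U^*$ be its running maximum. Since $|\sinh|$ is convex, Doob's $L^2$ inequality gives $\E U^*\le4\E U$ at the terminal time.

In case (i) put $w_k=\E^{\F_{k-1}}(M_k-M_{k-1})^2+\eta_k\le2$. By \eqref{eq:mgf},
\[
 \E^{\F_{k-1}}U_k-U_{k-1}\le\tfrac1{16}w_k(1+U_{k-1}).
\]
In particular $U_n$ is integrable. Since $\E^{\F_l}\sum_{k>l}w_k\le2$, summation by parts gives
\[
 \E\sum_kw_kU_{k-1}\le\E\sum_{l\ge1}(U^*_l-U^*_{l-1})\sum_{k>l}w_k\le2\E U_n^*\le8\E U_n.
\]
Hence $\E U_n\le\frac1{16}(\E M_n^2+\eta)+\frac12\E U_n$, that is, $\E U_n\le\frac18(\E M_n^2+\eta)$.

In case (ii), stop $M$ when $|M|$ exceeds a large level, so that it is bounded. It\^o's formula and the inequality $e^x-1-x\le x^2$ for $|x|\le1$ give
\[
 \E U_T\le\tfrac1{16}\E\int_0^T(1+U_{t-})\,d\pQV M_t\le\tfrac1{16}(\E M_T^2+\E U_T^*).
\]
Thus $\E U_T\le\frac18\E M_T^2$, and Fatou's lemma removes the stopping.

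For $j\ge2$ we have $|x|^j/j!\le2(\cosh x-1)$. The terminal value therefore satisfies $\E|M|^j\le j!\,4^{j-1}(\E M^2+\eta)$. As $\E M^2+\eta\le2$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $X$ be a Markov process with transition kernels $P_{s,t}$ having finite first moments.
\begin{enumerate}
\item[(a)] In continuous time, suppose that for every starting point $(s,x)$, every $u>s$ and every $1$-Lipschitz $g$, the martingale $Z^u_t=P_{t,u}g(X_t)$, $s\le t\le u$, has a c\`adl\`ag version with
\[
 d\pQV{Z^u}_t\le\sigma^2e^{-2\kappa(u-t)}\,dt,\qquad|\Delta Z^u_t|\le J.
\]
Then every $P_{s,u}(x,\cdot)$ is of class $\B(32\max\{J,\sigma/\sqrt{2\kappa}\})$.
\item[(b)] In integer time, suppose that \eqref{eq:contr} holds and that every $P_{t-1,t}(x,\cdot)$ is of class $\B(J)$. Then every $P_{s,u}(x,\cdot)$ is of class $\B(32\rho J/\sqrt{1-e^{-2\kappa}})$.
\end{enumerate}
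\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mart} to $Z^u-Z^u_s$. In (b), its increment at time $t$ is conditionally of class $\B(\rho Je^{-\kappa(u-t)})$.
\end{proof}

\section{Cumulant and concentration inequalities}\label{sec:main}

\subsection{The main theorem}

Let $\TT\subset\R$ be a finite set of times. Let $(X_t)_{t\in\TT}$ be a Markov chain with $X_t$ in a metric space $(E_t,d_t)$, with transition kernels $P_{s,t}$, and with a deterministic value $x_0$ at the time $t_0=\min\TT$. A random initial value is included by adding an earlier time with a one-point state space. Denote by $\mu_t$ the law of $X_t$, and let
\[
 S=\sum_{t\in\TT}f_t(X_t).
\]
We assume that there are $\rho\ge1$, $\kappa,\ell,A>0$ and $\eta_t\ge0$ with the following properties.
\begin{enumerate}
\item[(H1)] $\lip{P_{s,t}g}\le\rho e^{-\kappa(t-s)}\lip g$ for all $s<t$ and all Lipschitz $g$.
\item[(H2)] $P_{s,t}(x,\cdot)$ is of class $\B\bigl(\ell,\sum_{s<u\le t}\eta_u\bigr)$ for all $s<t$ and $x\in E_s$.
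\item[(H3)] $\sum_{t\in\TT\cap[s,s+1/\kappa)}\lip{f_t}\le A$ for all $s\in\R$.
\end{enumerate}
The principal case is $\eta_t=0$ for all $t$. Positive values allow for initial laws or transitions that only have exponential concentration.

\begin{theorem}\label{thm:main}
Assume (H1)--(H3), and put $b=\rho\ell A$ and $\eta=\sum_t\eta_t$. Then $\E e^{zS}$ is finite and nonzero for all complex $z$ with $|z|\le1/(Cb)$, and
\begin{equation}\label{eq:main}
 |c_j(S)|\le j!\,(Cb)^{j-2}\bigl(\Var S+\eta b^2\bigr),\qquad j\ge3.
\end{equation}
\end{theorem}

The proof occupies the rest of this subsection and the next two. By rescaling time, the metrics and the observables, we may assume $\kappa=\ell=A=1$, so that $b=\rho$. We also center the observables, so that $\mu_t(f_t)=0$. Put
\[
 \theta=\frac1{20000},\qquad\alpha=\frac1{2+\log\rho},\qquad L=\Bigl\lceil\log\rho+\frac{10}\alpha\Bigr\rceil,\qquad\Lambda=24\rho.
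\]
Then
\begin{equation}\label{eq:const}
 \alpha\le\tfrac12,\qquad\rho^\alpha\le e,\qquad\rho e^{-L}\le(\rho e^{-L})^\alpha\le\theta,\qquad L+2\rho+1\le\Lambda.
\end{equation}
We write $[g]$ for the $\alpha$-H\"older seminorm, and $d$ for any of the metrics $d_t$.

Append to $\TT$ the time $\max\TT+L$, with a one-point state space and a zero observable. Let $s_0=t_0$, and let $s_i$ be the first time that is at least $s_{i-1}+L$. Stop at the first index $N$ for which $s_N$ reaches or exceeds the original final time. Put
\[
 I_i=\TT\cap(s_{i-1},s_i],\qquad Q_i=P_{s_{i-1},s_i},\qquad\bar\eta_i=\sum_{u\in I_i}\eta_u.
\]
By (H3) we have $\sum_{u\in I_i}\lip{f_u}\le L+1$.

By (H1) and Kantorovich--Rubinstein duality, the measures $P_{s,t}(x,\cdot)$ and $P_{s,t}(x',\cdot)$ have a coupling of mean distance at most $\rho e^{-(t-s)}d(x,x')$. Together with Jensen's inequality and \eqref{eq:const}, this gives
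\begin{equation}\label{eq:Qcontr}
 \lip{Q_ig}\le\theta\lip g,\qquad[Q_ig]\le\theta[g].
\end{equation}
Optimal couplings can be chosen measurably in $(x,x')$ \cite[Corollary 5.22]{Vil}, so they can be composed. Thus, given times $s\le u_1\le\dots\le u_j$, the vectors $(X_{u_k})_k$ and $(X'_{u_k})_k$, started at time $s$ from $x$ and $x'$, have a coupling with
\begin{equation}\label{eq:coupling}
 \E\,d(X_{u_k},X'_{u_k})\le\rho^k\,d(x,x'),\qquad1\le k\le j.
\end{equation}
The exponent $\alpha$ was chosen so that this loss becomes harmless after taking the power $\alpha$.

\subsection{The real Laplace transform}

The first lemma bounds exponential moments of a nonnegative functional by its mean alone. The number of steps does not enter.

\begin{lemma}\label{lem:khas}
Let $h_i\ge0$ be functions on $E_{s_i}$ with $[h_i]\le\varepsilon:=1/200$. Then
\[
 \log\E\exp\sum_{i=0}^Nh_i(X_{s_i})\le2\sum_{i=0}^N\E h_i(X_{s_i})+\eta.
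\]
\end{lemma}

\begin{proof}
We first show that if $\nu$ is of class $\B(1,\eta')$, $g\ge0$ and $[g]\le\delta\le1/4$, then
\begin{equation}\label{eq:onestep}
 \log\nu(e^g)\le(1+12\delta)\nu(g)+4\delta^2\eta'.
\end{equation}
Let $g_1(x)=\inf_y\{g(y)+\delta d(x,y)\}$ and $g_2=g-g_1$. Then $g_1\ge0$ is $\delta$-Lipschitz, and $0\le g_2\le\delta$ because $r^\alpha-r\le1$ for $r\ge0$. Since $\nu|g_1-\nu(g_1)|\le2\nu(g_1)$, inequality \eqref{eq:L1} gives $\Var_\nu g_1\le6\delta\nu(g_1)+\delta^2\eta'$. By \eqref{eq:mgf},
\[
 \tfrac12\log\nu(e^{2g_1})\le(1+12\delta)\nu(g_1)+4\delta^2\eta'.
\]
Also $e^{2g_2}\le1+2(1+2\delta)g_2$, so $\frac12\log\nu(e^{2g_2})\le(1+2\delta)\nu(g_2)$. Cauchy--Schwarz gives \eqref{eq:onestep}.

Now let $a_0=1$ and $a_{r+1}=(1+48\varepsilon2^{-r})a_r$, so that $a_r\le e^{96\varepsilon}\le2$. Put
\[
 g_{i,r}=a_rP_{s_i,s_{i+r}}h_{i+r},\qquad F_i=\sum_{r=0}^{N-i}g_{i,r}.
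\]
By \eqref{eq:Qcontr} we have $[2^{r+1}g_{i,r}]\le4\varepsilon2^{-r}$. H\"older's inequality with weights $2^{-r-1}$, followed by \eqref{eq:onestep}, gives
\begin{align*}
 \log Q_i(e^{F_i})&\le\sum_r2^{-r-1}\log Q_i\bigl(e^{2^{r+1}g_{i,r}}\bigr)\\
 &\le\sum_r(1+48\varepsilon2^{-r})Q_ig_{i,r}+\bar\eta_i=F_{i-1}-h_{i-1}+\bar\eta_i.
\end{align*}
Iterating backwards from $F_N=h_N$ bounds the left side of the claim by $F_0(x_0)+\eta$. Finally $F_0(x_0)=\sum_ra_r\E h_r(X_{s_r})$.
\end{proof}

Consider the martingale
\[
 M_t=\E^{\F_t}S=\sum_{u<t}f_u(X_u)+R_t(X_t),\qquad R_t=\sum_{u\ge t}P_{t,u}f_u.
\]
By (H1) and (H3), $\lip{R_t}\le\rho\sum_{m\ge0}e^{-m}\le2\rho$. Let $Y_i=M_{s_i}-M_{s_{i-1}}$, and let $v_i(x)$ be the variance of $Y_i$ for the chain started from $X_{s_{i-1}}=x$. Then
\begin{equation}\label{eq:varsum}
 S=\sum_{i=1}^NY_i,\qquad\Var S=\sum_{i=1}^N\E v_i(X_{s_{i-1}}).
\end{equation}

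\begin{lemma}\label{lem:block}
Conditionally on $\F_{s_{i-1}}$, the variable $Y_i$ is of class $\B(32\Lambda,\bar\eta_i)$. Moreover $[v_i]\le52\Lambda^2$.
\end{lemma}

\begin{proof}
Write $s=s_{i-1}$ and $t=s_i$. Put $g_u=f_u$ for $s<u<t$ and $g_t=R_t$, so that $\sum_{u\in I_i}\lip{g_u}\le\Lambda$. For each time $r\in[s,t)$,
\[
 M_t-M_r=\sum_{r<u\le t}\bigl(g_u(X_u)-P_{r,u}g_u(X_r)\bigr).
\]
By (H2) and Minkowski's inequality, this is of class $\B(\Lambda,1)$ given $\F_r$. This proves the first claim if $\bar\eta_i\ge1$, and it bounds the conditional variance by $\Lambda^2$. The increment of $M$ at time $u$ is the conditionally centered version of $R_u(X_u)$, so it is conditionally of class $\B(\Lambda,\eta_u)$. If $\bar\eta_i<1$, the first claim therefore follows from Lemma~\ref{lem:mart}(i).

For the second claim, $v_i(x)$ is the sum of the covariances of $g_u(X_u)$ and $g_w(X_w)$ over $u,w\in I_i$. Fix two times $u\le w$ in $I_i$ and two $1$-Lipschitz functions. Let $\xi,\zeta$ be their centered values at these times for the chain started from $x$, and define $\xi',\zeta'$ likewise from $x'$. Put $D=d(x,x')$. Under the coupling \eqref{eq:coupling}, both $\E|\xi-\xi'|$ and $\E|\zeta-\zeta'|$ are at most $2\rho^2D$. All four variables have third absolute moment at most $3$, so
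\[
 \E|\xi-\xi'||\zeta|\le\bigl(\E|\xi-\xi'|\bigr)^{1/2}\bigl(\E|\xi-\xi'|\zeta^2\bigr)^{1/2}\le(12\rho^2D)^{1/2}.
\]
The same bound holds for $\E|\xi'||\zeta-\zeta'|$. Both covariances are also bounded by $1$ in absolute value. Hence
\[
 |\E\xi\zeta-\E\xi'\zeta'|\le7\min\{1,\rho^2D\}^{1/2}\le7(\rho^2D)^\alpha\le52D^\alpha.
\]
Summing over $u$ and $w$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:real}
For real $|\lambda|\le1/(250\Lambda)$ we have $\log\E e^{\lambda S}\le4\lambda^2\Var S+\eta$.
\end{proposition}

\begin{proof}
Put $h_{i-1}=4\lambda^2v_i$ for $1\le i\le N$, put $h_N=0$, and let $H=\sum_ih_i(X_{s_i})$. By Lemma~\ref{lem:block} and \eqref{eq:mgf},
\[
 \E^{\F_{s_{i-1}}}e^{2\lambda Y_i}\le\exp\bigl(h_{i-1}(X_{s_{i-1}})+\bar\eta_i\bigr),
\]
so $\E e^{2\lambda S-H}\le e^\eta$. Also $[h_i]\le208\lambda^2\Lambda^2\le1/200$. Lemma~\ref{lem:khas} and \eqref{eq:varsum} give $\log\E e^H\le8\lambda^2\Var S+\eta$. Conclude by the Cauchy--Schwarz inequality $\E e^{\lambda S}\le(\E e^{2\lambda S-H})^{1/2}(\E e^H)^{1/2}$.
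\end{proof}

\subsection{The complex Laplace transform}

Let $\G_t$ be the set of functions $g\colon E_t\to\mathbb C$ for which there is a function $V\ge0$ with $\lip V\le1/8$, $\mu_t(V)\le1$ and
\begin{equation}\label{eq:G}
 |g(x)|\le e^{V(x)},\qquad|g(x)-g(x')|\le d(x,x')^\alpha\bigl(e^{V(x)}+e^{V(x')}\bigr).
\end{equation}
This set is stable under multiplication by complex numbers of modulus at most $1$. The weight $V$ is allowed to depend on $g$, which is what keeps the dimension out of the next lemma. Note that each $\mu_t$ is of class $\B(1,1)$ by (H2).

\begin{lemma}\label{lem:center}
Let $W\ge0$ be a function on $E_t$ with $\lip W\le1/16$ and $\mu_t(W)\le2$. Suppose that $G\colon E_t\to\mathbb C$ satisfies
\[
 |G(x)-G(x')|\le a\,d(x,x')^\alpha\bigl(e^{W(x)}+e^{W(x')}\bigr).
\]
Then $G-\mu_t(G)\in500a\,\G_t$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_t$, $V_1=(W-2)_+$ and $a'=e^2a$. The hypothesis holds with $(a',V_1)$ in place of $(a,W)$. We have $\mu(V_1)\le\mu|W-\mu(W)|\le1/16$, so the set $K=\{V_1\le1\}$ has measure at least $1/2$.

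For $u\in\{\operatorname{Re}G,\operatorname{Im}G\}$ let $m_u$ be a median of $u$ under $\mu(\cdot\mid K)$. The four sets $K\cap\{u\le m_u\}$ and $K\cap\{u\ge m_u\}$ each have measure at least $1/4$. If $\delta$ is the distance to one of them, then $\delta$ vanishes on that set, so $\frac14\mu(\delta)^2\le\Var_\mu\delta\le1$. Hence the maximum $r$ of the four distances is $1$-Lipschitz and satisfies $\mu(r)\le8$. The function $V=V_1+r/16$ therefore has $\lip V\le1/8$ and $\mu(V)\le1$.

Compare $x$ with points of the four sets. Since $r^\alpha\le2e^{r/16}$, we obtain
\[
 |u(x)-m_u|\le a'r(x)^\alpha\bigl(e^{V_1(x)}+e\bigr)\le8a'e^{V(x)}.
\]
Thus $|G-m|\le16a'e^V$ for a complex constant $m$. By \eqref{eq:mgf} we have $\mu(e^V)\le3$, so $|G-\mu(G)|\le64a'e^V$. The second condition in \eqref{eq:G} holds with the same constant because $V\ge V_1$, and $64e^2\le500$.
\end{proof}

Fix a complex number $z$ with $|z|\le r_0:=\theta/(1000\Lambda)$. Define
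\[
 \LL_ih(x)=\E\Bigl[h(X_{s_i})\exp\Bigl(z\sum_{u\in I_i}f_u(X_u)\Bigr)\Bigm|X_{s_{i-1}}=x\Bigr].
\]

\begin{lemma}\label{lem:transfer}
For $h\in\G_{s_i}$ the expectation defining $\LL_ih$ converges absolutely, and
\[
 |\mu_{s_{i-1}}(\LL_ih)-\mu_{s_i}(h)|\le\theta,\qquad\LL_ih-\mu_{s_{i-1}}(\LL_ih)\in6000\,\theta\,\G_{s_{i-1}}.
\]
\end{lemma}

\begin{proof}
Drop the index $i$, write $s=s_{i-1}$ and $t=s_i$, and let $V$ be a weight for $h$. Write $f_u=a_u\tilde f_u$, where $a_u=\lip{f_u}$ and $\tilde f_u$ is centered and $1$-Lipschitz. For $\bu=(u_1,\dots,u_j)\in I^j$ with $j\ge0$, put
\[
 a_\bu=\prod_ka_{u_k},\qquad\Phi_\bu=h(X_t)\prod_k\tilde f_{u_k}(X_{u_k}),\qquad\Xi_\bu=e^{V(X_t)}\prod_k\bigl(1+|\tilde f_{u_k}(X_{u_k})|\bigr).
\]
Then $|\Phi_\bu|\le\Xi_\bu$. Expanding the exponential gives
\begin{equation}\label{eq:dyson}
 \LL h(x)=\sum_{j\ge0}\frac{z^j}{j!}\sum_{\bu\in I^j}a_\bu\,\E_x\Phi_\bu,
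\end{equation}
where $\E_x$ refers to the chain started from $X_s=x$. The following estimate shows that the expansion converges absolutely.

\emph{Size of the terms.} By Lemma~\ref{lem:basic}, under $\E_x$ we have $\|e^{V(X_t)}\|_4\le2e^{QV(x)}$ and, for $j\ge1$,
\[
 \bigl\|1+|\tilde f_u(X_u)|\bigr\|_{4j}\le|P_{s,u}\tilde f_u(x)|+5j.
\]
Put $H=\sum_{u\in I}|P_{s,u}f_u|$. Then $\lip H\le2\rho\le\Lambda$ and $\mu_s(H)\le\sum_{u\in I}a_u\le\Lambda$. H\"older's inequality and the bound $y^j\le j!\,e^y$, applied to $y=(H+5j\Lambda)/(32\Lambda)$, give
\begin{equation}\label{eq:size}
 \sum_{\bu\in I^j}a_\bu\|\Xi_\bu\|_2\le2e^{QV(x)}\bigl(H(x)+5j\Lambda\bigr)^j\le2\,j!\,(40\Lambda)^je^{W(x)},
\end{equation}
where $W=QV+H/(32\Lambda)$. By \eqref{eq:Qcontr} we have $\lip W\le1/16$. Also $\mu_s(W)\le33/32$, so $\mu_s(e^W)\le3$ by \eqref{eq:mgf}.

The term $j=0$ of \eqref{eq:dyson} is $Qh$, and $40\Lambda|z|\le\theta/25$. Hence $|\LL h-Qh|\le\theta e^W/12$. Integration against $\mu_s$ proves the first claim.

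\emph{Regularity of the terms.} Fix $x,x'$ and $\bu$, and put $D=d(x,x')$. Couple the chains started from $x$ and $x'$ at the times $u_1,\dots,u_j,t$, arranged in increasing order, as in \eqref{eq:coupling}. Primes refer to the second chain. Let
\[
 \Delta=d(X_t,X'_t)+\sum_kd(X_{u_k},X'_{u_k}).
\]
We claim that
\begin{equation}\label{eq:pointwise}
 |\Phi_\bu-\Phi'_\bu|\le3\Delta^\alpha(\Xi_\bu+\Xi'_\bu).
\end{equation}
This is clear if $\Delta\ge1$. If $\Delta<1$, write $y_k=\tilde f_{u_k}(X_{u_k})$ and $y'_k=\tilde f_{u_k}(X'_{u_k})$. Expanding the product of the $y_k+(y_k'-y_k)$ gives
\[
 \Bigl|\prod_ky_k-\prod_ky'_k\Bigr|\le(e^\Delta-1)\prod_k(1+|y_k|)\le2\Delta^\alpha\prod_k(1+|y_k|).
\]
Moreover $|h(X_t)-h(X'_t)|\le(1+e^{1/8})\Delta^\alpha e^{V(X'_t)}$. These two bounds give \eqref{eq:pointwise}.

For $j=0$, the optimal coupling has $(\E\Delta)^\alpha\le\theta D^\alpha$ by \eqref{eq:const}. For $j\ge1$, \eqref{eq:coupling} and \eqref{eq:const} give
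\[
 (\E\Delta)^\alpha\le\bigl((j+1)\rho^{j+1}D\bigr)^\alpha\le(j+1)^{1/2}e^{j+1}D^\alpha\le11^jD^\alpha.
\]
Since $\alpha\le1/2$, H\"older's inequality gives $\E[\Delta^\alpha\Xi_\bu]\le(\E\Delta)^\alpha\|\Xi_\bu\|_2$, and likewise for $\Xi'_\bu$. Combining \eqref{eq:dyson}, \eqref{eq:size} and \eqref{eq:pointwise}, we get
\begin{align*}
 |\LL h(x)-\LL h(x')|&\le6\Bigl(\theta+\sum_{j\ge1}(11\theta/25)^j\Bigr)D^\alpha\bigl(e^{W(x)}+e^{W(x')}\bigr)\\
 &\le12\,\theta\,D^\alpha\bigl(e^{W(x)}+e^{W(x')}\bigr).
\end{align*}
The second claim now follows from Lemma~\ref{lem:center}.
\end{proof}

\begin{proposition}\label{prop:zero}
We have $\E e^{zS}\ne0$ for $|z|\le r_0$.
\end{proposition}

\begin{proof}
Let $\psi_N=1$, $\psi_{i-1}=\LL_i\psi_i$ and $m_i=\mu_{s_i}(\psi_i)$. We show by backward induction that $m_i\ne0$ and $\psi_i/m_i-1\in\G_{s_i}$. This is clear for $i=N$.

If it holds for $i$, then $h=\psi_i/(2m_i)$ belongs to $\G_{s_i}$ and has mean $1/2$. By Lemma~\ref{lem:transfer}, the number $m=\mu_{s_{i-1}}(\LL_ih)$ satisfies $|m|\ge1/3$. Hence $m_{i-1}=2m_im\ne0$, and
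\[
 \frac{\psi_{i-1}}{m_{i-1}}-1=\frac{\LL_ih-m}{m}\in18000\,\theta\,\G_{s_{i-1}}\subset\G_{s_{i-1}}.
\]
Finally, $e^{zS}$ is integrable by Proposition~\ref{prop:real}, so $m_0=\E e^{zS}$ by the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two propositions, $\Psi(z)=\log\E e^{zS}$ has an analytic branch on $|z|<r_0$ with $\Psi(0)=0$. It satisfies
\[
 \operatorname{Re}\Psi(z)\le\Psi(\operatorname{Re}z)\le4r_0^2\Var S+\eta.
\]
The Borel--Carath\'eodory inequality states that if $\sum_{j\ge1}a_jz^j$ has real part at most $K$ on $|z|<r_0$, then $|a_j|\le2Kr_0^{-j}$. Thus
\[
 |c_j(S)|\le2\,j!\,r_0^{-j}\bigl(4r_0^2\Var S+\eta\bigr).
\]
Since $1/r_0$ is an absolute multiple of $\rho=b$, this gives \eqref{eq:main} for $j\ge3$.
\end{proof}

\subsection{Concentration inequalities}

We will use the following standard observation. If $|c_j(\xi)|\le j!\,\beta^{j-2}w$ for all $j\ge3$, then
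\begin{equation}\label{eq:series}
 \log\E e^{\lambda(\xi-\E\xi)}=\sum_{j\ge2}\frac{c_j(\xi)}{j!}\lambda^j,\qquad|\lambda|<1/\beta.
\end{equation}
Indeed, the exponential of the series is analytic in that disc, and its derivatives at $0$ are the centered moments of $\xi$.

\begin{corollary}\label{cor:tail}
Let $S$ satisfy \eqref{eq:main}, with $v=\Var S>0$. Then for all $R>0$
\begin{equation}\label{eq:tail}
 \PP(S-\E S\ge R)\le e^{\eta/4}\exp\left(-\frac{R^2}{2(v+CbR)}\right).
\end{equation}
Suppose also that $\eta\le1$. Put $\xi=(S-\E S)/\sqrt v$, and let $\Phi$ be the standard normal distribution function. Then
\[
 \sup_x|\PP(\xi\le x)-\Phi(x)|\le\frac{Cb}{\sqrt v},
\]
and if $\sqrt v\ge Cb$, then
\[
 \left|\log\frac{\PP(\xi\ge x)}{1-\Phi(x)}\right|\le\frac{Cb\,(1+x^3)}{\sqrt v},\qquad0\le x\le\frac{\sqrt v}{Cb}.
\]
The same statements hold for $-S$.
\end{corollary}

\begin{proof}
Let $\beta\ge b$ be the constant $Cb$ in \eqref{eq:main}. For $0\le\lambda<1/(2\beta)$, \eqref{eq:series} gives
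\[
 \log\E e^{\lambda(S-\E S)}\le\frac{v\lambda^2}{2(1-2\beta\lambda)}+\frac\eta4.
\]
Markov's inequality with $\lambda=R/(v+2\beta R)$ proves \eqref{eq:tail}.

For the rest we may assume $v\ge b^2$. Then $|c_j(\xi)|\le(j-2)!\,\Delta^{2-j}$ for $j\ge3$, with $\Delta=\sqrt v/(12\beta)$. For a centered variable of unit variance with this property, the results of Rudzkis, Saulis and Statulevi\v cius \cite[Theorems 2.1 and 2.4]{DJS} state that the Kolmogorov distance to $\Phi$ is at most $C/\Delta$, and that for $0\le x\le c\Delta$
\[
 \PP(\xi\ge x)=(1-\Phi(x))\,e^{O(x^3/\Delta)}\bigl(1+O((1+x)/\Delta)\bigr),
\]
with absolute implied constants. The claims follow.
\end{proof}

\begin{corollary}[Continuous time]\label{cor:cont}
Let $X$ be a c\`adl\`ag Markov process on $[0,T]$ satisfying \eqref{eq:contr}. Suppose that every $P_{s,t}(x,\cdot)$ is of class $\B(\ell)$, and that the law of every $X_t$ is of class $\B(\ell,\eta)$. The last condition holds with $\eta=0$ if $X_0$ is deterministic. Let $f$ be jointly continuous with $\lip{f(t,\cdot)}\le1$. Then $S_T=\int_0^Tf(t,X_t)\,dt$ satisfies \eqref{eq:main} and Corollary~\ref{cor:tail} with $b=\rho\ell/\kappa$.
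\end{corollary}

\begin{proof}
Let $S^{(n)}$ be the left Riemann sum with mesh $T/n\le1/\kappa$. Add the time $-1$ with a one-point state space, and put $\eta_0=\eta$ and $\eta_t=0$ otherwise. Theorem~\ref{thm:main} applies to $S^{(n)}$ with $A=2/\kappa$.

The sums converge almost surely to $S_T$, and $\|S^{(n)}-\E S^{(n)}\|_p\le p\ell T$ for all integers $p\ge1$. The means are therefore bounded, and all moments and cumulants converge. So \eqref{eq:main} passes to the limit.
\end{proof}

\begin{corollary}[Exponential concentration only]\label{cor:log}
In Theorem~\ref{thm:main}, replace (H2) by the assumption that $\E e^{|\xi|/\ell}\le2$ for every centered $1$-Lipschitz function $\xi$ under every $P_{s,t}(x,\cdot)$. Let $n=|\TT|$, $b_0=\rho\ell A$ and $v=\Var S>0$. Then \eqref{eq:main} and Corollary~\ref{cor:tail} hold with $\eta=0$ and
\[
 b=b_0\log\bigl(e+nb_0^2/v\bigr).
\]
\end{corollary}

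\begin{proof}
Let $K=4\log(e+nb_0^2/v)$. We have $\E|\xi|^j\le j!\,\ell^j$. Splitting at $|\xi|=K\ell$ and using $|\xi|^j\le j!\,(2\ell)^je^{|\xi|/(2\ell)}$ also gives
\[
 \E|\xi|^j\le(K\ell)^{j-2}\E\xi^2+2\,j!\,(2\ell)^je^{-K/2}.
\]
So (H2) holds with $K\ell$ in place of $\ell$ and $\eta_t=4e^{-K/2}$. The additional term in \eqref{eq:main} is
\[
 4ne^{-K/2}K^2b_0^2\le35\,nb_0^2e^{-K/4}\le35v,
\]
and it is absorbed by enlarging $C$.
\end{proof}

\subsection{Optimality}\label{sec:opt}

Denote by $\beta(\xi)$ the smallest $\beta$ such that $|c_j(\xi)|\le j!\,\beta^{j-2}\Var\xi$ for all $j\ge3$. For $\eta=0$, Theorem~\ref{thm:main} says that $\beta(S)\le C\rho\ell A$.

\begin{lemma}\label{lem:lower}
If $\xi\ge0$ and $\beta(\xi)\le\beta<\infty$, then $\Var\xi\le20\beta\,\E\xi$.
\end{lemma}

\begin{proof}
At $\lambda=-1/(5\beta)$, the left side of \eqref{eq:series} is at most $|\lambda|\E\xi$ and the right side is at least $\lambda^2\Var\xi/4$.
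\end{proof}

The conclusion of the theorem, applied from any starting point to functionals involving a single time, gives back (H2).

\begin{proposition}
If $\beta(g)\le\beta$ under $\nu$ for every $1$-Lipschitz $g$, then $\nu$ is of class $\B(320\beta)$.
\end{proposition}

\begin{proof}
Let $m$ be a median of $g$, and let $h$ be either of $(g-m)_\pm$. Then $\nu(h)^2\le\frac12\nu(h^2)$, so $\nu(h)^2\le\Var h$ and $\nu(h^2)\le2\Var h$. Lemma~\ref{lem:lower} gives $\Var h\le400\beta^2$. Hence $v=\Var g\le1600\beta^2$.

For $\xi=g-\nu(g)$ and $\lambda=1/(40\beta)$, \eqref{eq:series} now gives $\E\cosh(\lambda\xi)-1\le e^{v\lambda^2}-1\le2v\lambda^2$. Thus $\E|\xi|^j\le4\,j!\,(40\beta)^{j-2}v$ for $j\ge2$, which implies the claim.
\end{proof}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Let $dX_t=-\kappa X_t\,dt+\sigma\,dB_t$ with $X_0=0$, and let $f(x)=x_+$. Then $\beta(S_T)\ge c\sigma\kappa^{-3/2}$ for all $T\ge1/\kappa$. This matches Corollary~\ref{cor:cont}, which applies with $\rho=1$ and $\ell=C\sigma/\sqrt\kappa$.
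\item[(b)] For arbitrarily large $\rho$ and all $\ell,A>0$, there is a chain satisfying (H1)--(H3) with $\eta=0$ and $\beta(S)\ge c\rho\ell A$.
\item[(c)] The logarithm in Corollary~\ref{cor:log} cannot be replaced by a function of smaller order, even for independent variables.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $\E S_T\le\sigma T/\sqrt{2\kappa}$. By symmetry, $\int_0^TX_t\,dt$ and $\int_0^T|X_t|\,dt$ are uncorrelated. Since $x_+=(x+|x|)/2$,
\[
 \Var S_T\ge\frac{\sigma^2}{4\kappa^2}\int_0^T(1-e^{-\kappa u})^2\,du\ge\frac{c\sigma^2T}{\kappa^2}.
\]
Apply Lemma~\ref{lem:lower}.

(b) Let $\TT=\{0,1,2\}$ and $\kappa=1$, and fix an integer $r\ge2$. Let $G$ and $\zeta$ be independent, with $\PP(G=k)=2^{-k-1}$ for $k\ge0$ and $\zeta$ Bernoulli with parameter $2^{-r}$. Put $X_1=(G,\zeta)$, with the $\ell^1$ metric, and $X_2=G+r\zeta$. Then (H1) holds with $\rho=er$.

Both $Y=G$ and $Y=X_2$ satisfy $2^{-k-2}\le\PP(Y=k)\le2^{-k}$, so $\E[(Y-k)^2\mid Y\ge k]\le C$. For $1$-Lipschitz $g$, the martingale $\E[g(Y)\mid Y\wedge k]$, $k\ge0$, therefore has increments and conditional variances bounded by an absolute constant. Lemma~\ref{lem:mart}(i) and Fatou's lemma show that the law of $Y$ is of class $\B(C)$. Revealing $\zeta$ first gives the same for $X_1$. As $P_{1,2}$ is deterministic, (H2) holds with $\ell=C$ and $\eta=0$.

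The functional $S=X_2-G=r\zeta$ satisfies (H3) with $A=1$, and $c_3(S)/\Var S=r(1-2^{1-r})\ge r/2$. Other values of $\ell$ and $A$ are obtained by scaling.

(c) Sum independent variables equal to $a\ge2$ with probability $e^{-a}$ and to $0$ otherwise. The hypotheses hold with $\rho=A=\kappa=1$ and $\ell=2$. Here $c_3(S)/v=a(1-2e^{-a})$, while $\log(e+nb_0^2/v)\le Ca$.
\end{proof}

\begin{remark}
The hypotheses cannot be restricted to the single observable being integrated, as they are in \cite[Proposition 3.2]{Pep}. Let $X$ be as in (a), and let $\zeta$ be an independent $\F_0$-measurable Bernoulli variable with parameter $\varepsilon$. The auxiliary martingales of $\zeta X$ are continuous and satisfy $d\pQV{Z^u}_t\le\sigma^2e^{-2\kappa(u-t)}dt$. Put $w=\Var\int_0^TX_t\,dt$. Then $S_T=\zeta\int_0^TX_t\,dt$ has variance $\varepsilon w$, and $\PP(S_T\ge\sqrt w)=\varepsilon(1-\Phi(1))$. For $b$ independent of $T$, the bound \eqref{eq:introtail} at $R=\sqrt w$ tends to $e^{-1/(2\varepsilon)}$ as $T\to\infty$. It therefore fails for small $\varepsilon$.
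\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Polyak--Ruppert Averages}

Let $(W_k)$ be independent and identically distributed, and consider
\[
 X_k=X_{k-1}-\gamma_k\,g(X_{k-1},W_k),\qquad X_0=x_0,
\]
on a closed set $E\subset\R^d$ that the recursion does not leave. Put $\bar g(x)=\E g(x,W_1)$. Assume that there are $0<m\le M$ and $G>0$ such that for all $x,y\in E$
\begin{gather*}
 (x-y)\cdot(\bar g(x)-\bar g(y))\ge m|x-y|^2,\qquad\E|g(x,W_1)-g(y,W_1)|^2\le M^2|x-y|^2,\\
 |g(x,W_1)-\bar g(x)|\le G\quad\text{almost surely}.
\end{gather*}

\begin{proposition}
Let $\gamma_k=\lambda k^{-p}$ with $0\le p<1$ and $0<\lambda\le m/M^2$. For a $1$-Lipschitz function $\phi$, put $\bar\phi_T=\frac1T\sum_{k=1}^T\phi(X_k)$ and $\sigma_T^2=T\Var\bar\phi_T$. Then for all $R>0$ and $T\ge1$
\[
 \PP(\bar\phi_T-\E\bar\phi_T\ge R)\le\exp\left(-\frac{R^2T}{2(\sigma_T^2+b_TR)}\right),\qquad b_T=\frac{K\,G}{m^{3/2}\gamma_T^{1/2}},
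\]
where $K$ depends only on $p$ and $m\lambda$. If $\sigma_T>0$, the Kolmogorov distance between the standardized law of $\bar\phi_T$ and the normal law is at most $Cb_T/(\sigma_T\sqrt T)$.
\end{proposition}

\begin{proof}
Assign to step $k$ the time $t_k=\frac m4\sum_{i\le k}\gamma_i$. Driving two copies by the same noise multiplies their mean squared distance at step $k$ by at most $1-2m\gamma_k+M^2\gamma_k^2\le e^{-m\gamma_k}$. So $P_{k,l}$ multiplies Euclidean Lipschitz constants by at most $e^{-2(t_l-t_k)}$.

Use the metric $d_k(x,y)=|x-y|/\gamma_k$ for $k\ge1$, and let $E_0=\{x_0\}$. Then (H1) holds with $\kappa=1$ and
\[
 \rho=\sup_{1\le k\le l}(l/k)^pe^{-(t_l-t_k)}.
\]
This is finite and depends only on $p$ and $m\lambda$, because $p\log\frac i{i-1}\le\frac{m\lambda}4i^{-p}$ for all large $i$. The function $\phi$ is $\gamma_k$-Lipschitz for $d_k$, and $\gamma_k\le1/m$. So (H3) holds with $A=5/m$.

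If $h$ is $1$-Lipschitz for $d_l$, then the increment of the martingale $P_{i,l}h(X_i)$ at step $i$ is at most
\[
 2G\,(\gamma_i/\gamma_l)\,e^{-2(t_l-t_i)}\le2G\rho\,e^{-(t_l-t_i)}
\]
in absolute value. Since $t_l-t_i\ge(l-i)m\gamma_T/4$ for $l\le T$, the squares of these bounds sum to at most $16G^2\rho^2/(m\gamma_T)$. Lemma~\ref{lem:mart}(i) gives (H2) with $\eta=0$ and $\ell=128\,G\rho/\sqrt{m\gamma_T}$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:tail}.
\end{proof}

\begin{remark}
In \cite[Section 4.1]{Pep} the recursion is scalar, $p<1/2$, and the place of $\sigma_T^2$ is taken by $16G^2/((1-2p)m^2)$. There the bound on $g$ is imposed as an event, whereas our bound on the noise is an assumption. As in that work, we center at the mean and do not estimate the bias. For bounds centered at the root of $\bar g$, see \cite{Mou} in the linear case and \cite{KS} in the nonlinear case.
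\end{remark}

\subsection{SDEs contractive at infinity and degenerate SDEs}

Consider on $\R^d$ the equation
\[
 dX_t=F(t,X_t)\,dt+\Sigma(t,X_t)\,dB_t,\qquad X_0\sim\nu.
\]
We assume that the coefficients are continuous and locally Lipschitz in $x$, locally uniformly in $t$, and that solutions do not explode and have finite first moments. The operator norm of $\Sigma$ is bounded by $\sigma>0$, and no ellipticity is required. The initial law satisfies the $T_1$ inequality $\log\nu(e^{g-\nu(g)})\le C_0\lip g^2/2$, where $C_0=0$ corresponds to a point mass.

\begin{proposition}
Suppose that \eqref{eq:contr} holds for a metric $d$ with $|x-y|\le d(x,y)\le\rho_1|x-y|$. Let $f$ be jointly continuous and $1$-Lipschitz in $x$ for the Euclidean norm. Then $S_T$ satisfies \eqref{eq:main} and Corollary~\ref{cor:tail} with
\[
 b=\frac{\rho^2\rho_1}\kappa\left(\frac\sigma{\sqrt\kappa}+\sqrt{C_0}\right),
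\]
where $\eta=0$ if $X_0$ is deterministic and $\eta=1$ in general.
\end{proposition}

\begin{proof}
Let $g$ be $1$-Lipschitz for $d$, and fix a starting point $(s,x)$ and a time $u>s$. The function $P_{t,u}g$ has Euclidean Lipschitz constant at most $L_t=\rho\rho_1e^{-\kappa(u-t)}$. The martingale $Z_t=P_{t,u}g(X_t)$ is adapted to the Brownian filtration, so it has a continuous version with $dZ_t=H_t\cdot dB_t$. We show that $|H_t|\le\sigma L_t$ almost everywhere, without assuming that $P_{t,u}g$ is smooth.

Put $N_h=h^{-1/2}(B_{t+h}-B_t)$ and $\Sigma_t=\Sigma(t,X_t)$. For almost every $t$, we have $h^{-1}\int_t^{t+h}|H_r-H_t|^2dr\to0$ almost surely as $h\downarrow0$. For such $t$, both
\[
 h^{-1/2}(Z_{t+h}-Z_t)-H_t\cdot N_h\qquad\text{and}\qquad h^{-1/2}(X_{t+h}-X_t)-\Sigma_tN_h
\]
tend to $0$ in probability. Hence $\phi_h(N_h)-H_t\cdot N_h\to0$ in probability, where
\[
 \phi_h(w)=h^{-1/2}\bigl(P_{t+h,u}g(X_t+\sqrt h\,\Sigma_tw)-Z_t\bigr)
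\]
is $\F_t$-measurable and $\sigma L_{t+h}$-Lipschitz. Since $N_h$ is standard Gaussian and independent of $\F_t$, the convergence persists if $N_h$ is replaced by either of two independent standard Gaussian vectors $N,N'$ independent of $\F_t$. Subtracting gives $|H_t\cdot(N-N')|\le\sigma L_t|N-N'|$ almost surely. As $N-N'$ has full support, $|H_t|\le\sigma L_t$.

Let $\ell=C\rho\rho_1(\sigma/\sqrt\kappa+\sqrt{C_0})$. By Corollary~\ref{cor:criterion}(a), the transition kernels are of class $\B(\ell)$ for the metric $d$. The exponential supermartingale of $Z$ and the $T_1$ inequality give, for all real $\lambda$,
\[
 \log\E e^{\lambda(g(X_u)-\E g(X_u))}\le\tfrac12\lambda^2\rho^2\rho_1^2\Bigl(C_0+\frac{\sigma^2}{2\kappa}\Bigr).
\]
So the law of $X_u$ is of class $\B(\ell,1)$. Since $f(t,\cdot)$ is $1$-Lipschitz for $d$, Corollary~\ref{cor:cont} applies.
\end{proof}

\begin{remark}
With the Euclidean metric and $\Sigma$ the identity, the hypotheses are the contraction estimate and the $T_1$ inequality of \cite[Section 4.2]{Pep}. For a deterministic initial value we obtain \eqref{eq:introtail} with $b=\rho^2\kappa^{-3/2}$. Eberle \cite{Ebe} treats drifts contractive at infinity by constructing an equivalent metric in which \eqref{eq:contr} holds with prefactor $1$. In that metric $b=\rho_1\kappa^{-3/2}$. The order $\kappa^{-3/2}$ is optimal by Proposition~\ref{prop:sharp}(a). We do not know whether the power $\rho^2$ is needed for diffusions when only the Euclidean estimate is available.
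\end{remark}

\end{document}
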